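\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}

\title{Kohn--Rossi cohomology and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_\Gamma$ be the boundary of a convex cocompact complex hyperbolic manifold of dimension $n+1$. For $q\ge1$ and $p+q\le n-1$, we show that $H^{p,q}_{\KR}(M_\Gamma)$ vanishes when the critical exponent of $\Gamma$ is less than $\max\{2q,p+q-1\}$. We also treat the middle degrees and groups with cusps. The bound is optimal for $p\le q+1$. For $q=1$ and every $p$, it is the best bound independent of $n$.
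\end{abstract}

\maketitle

\section{Introduction}

A Kleinian group with small critical exponent has a quotient with little cohomology. In conformal geometry, Nayatani \cite{Na97} made this precise by applying the Bochner technique to a metric built from the Patterson--Sullivan measure.

The same question can be asked in CR geometry. Consider a torsion-free discrete subgroup $\Gamma$ of $PU(n+1,1)$ with critical exponent $\delta_\Gamma$ and non-empty domain of discontinuity $\Omega_\Gamma\subset S^{2n+1}$. Then $M_\Gamma=\Omega_\Gamma/\Gamma$ is a spherical CR manifold. Takeuchi \cite{Tak} studied its Kohn--Rossi cohomology by means of Weitzenb\"ock formulae and the canonical contact form of \cite{Na99}. His two main theorems give $H^{p,q}_{\KR}(M_\Gamma)=0$ for compact $M_\Gamma$ under hypotheses that include $p+q\le n-1$, $\delta_\Gamma<n$, and
\begin{equation}\label{eq:old}
\delta_\Gamma<\frac{2(n+1)q-2p}{n-p+q+2}.
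\end{equation}
In the middle degrees $p+q=n,n+1$ he obtained vanishing for convex cocompact groups with $\delta_\Gamma<2$.

We raise these bounds by working on the complex hyperbolic manifold $X_\Gamma$ bounded by $M_\Gamma$. By Serre duality it is enough to consider
\begin{equation}\label{eq:range}
p\ge0,\qquad 1\le q\le n-1,\qquad p+q\le n.
\end{equation}
For such $(p,q)$, put
\[
\kappa_{p,q}=\begin{cases}\max\{2q,\ p+q-1\}&(p+q\le n-1),\\
\min\{\max\{2q,\ n-1\},\ n\}&(p+q=n).\end{cases}
\]

\begin{theorem}\label{thm:1}
Let $(p,q)$ satisfy \eqref{eq:range}. Suppose that $\Gamma$ is convex cocompact, or that $M_\Gamma$ is compact and $\delta_\Gamma<n+1$. If $\delta_\Gamma<\kappa_{p,q}$, then
\[
H^{p,q}_{\KR}(M_\Gamma)=H^{n+1-p,n-q}_{\KR}(M_\Gamma)=0.
\]
\end{theorem}

For $p+q\le n-1$, the number $\kappa_{p,q}$ is always strictly larger than the bound in \eqref{eq:old}; see Section~\ref{sec:remarks}. For $q=1$, for instance, that bound is less than $2$, whereas $\kappa_{p,1}=\max\{2,p\}$.

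The next theorem shows that the numbers $2q$ and $n+1$ cannot be increased.

\begin{theorem}\label{thm:2}
Let $(p,q)$ satisfy \eqref{eq:range}.
\begin{enumerate}
\item If $p\le q+1$, there is a convex cocompact $\Gamma$ with $\delta_\Gamma=2q$ and $H^{p,q}_{\KR}(M_\Gamma)\ne0$.
\item Suppose that $p+q\le n-1$, that $\Gamma$ is convex cocompact with $\delta_\Gamma=2q$, and that $H^{p,q}_{\KR}(M_\Gamma)\neq0$. Then $\Gamma$ acts cocompactly on a totally geodesic complex ball of dimension $q$.
\item There is a parabolic $\Gamma$ such that $M_\Gamma$ is compact, $\delta_\Gamma=n+1$, and $H^{p,q}_{\KR}(M_\Gamma)\ne0$.
\end{enumerate}
\end{theorem}

Thus for $p\le q+1$ and $p+q\le n-1$ the exact threshold is $2q$ among convex cocompact groups, and $\min\{2q,n+1\}$ among groups with compact $M_\Gamma$. The term $p+q-1$ is also needed.

\begin{theorem}\label{thm:3}
Let $p\ge3$ and $\varepsilon>0$. For every sufficiently large $n$, there is a convex cocompact surface group $\Gamma\subset PU(n+1,1)$ with $\delta_\Gamma<p+\varepsilon$ and $H^{p,1}_{\KR}(M_\Gamma)\ne0$.
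\end{theorem}

We do not know whether $p+q-1$ is optimal when $q\ge2$ and $p\ge q+2$. Section~\ref{sec:remarks} lists the cases that remain open.

The term $2q$ comes from combining classical several complex variables with a theorem of Connell, McReynolds and Wang \cite{CMW}, conjectured by Dey and Kapovich \cite{DK}: if $\delta_\Gamma<2q$, then $X_\Gamma$ has no compact subvariety of dimension $q$. The equality case for $q=1$ is due to Sarem \cite{Sa}. The term $p+q-1$ and the middle degrees need a different argument, in which we solve the $\db$-equation by Poincar\'e series of forms. Poincar\'e series of functions appear in \cite{DK}, and related summations underlie Olbrich's work \cite{Ol} on the cohomology of convex cocompact groups.

For Theorem~\ref{thm:3} we construct equivariant holomorphic curves that approximate the exotic embeddings of the disc in infinite-dimensional complex hyperbolic space (see Monod \cite{Mo}). Song \cite{So} proved an analogous approximation theorem for harmonic maps into spheres. Bronstein \cite{Br} constructed non-Fuchsian convex cocompact groups in $PU(2,1)$ from holomorphic curves.

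Sections~\ref{sec:KR} and~\ref{sec:hyp} collect what we need about Kohn--Rossi cohomology and complex hyperbolic geometry. Section~\ref{sec:series} treats Poincar\'e series. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:3} in Section~\ref{sec:curves}. Section~\ref{sec:remarks} contains final comments.

\medskip
\noindent\emph{Notation.} Throughout, $n\ge2$. We write $H^{p,q}(X)=H^q(X,\Omega^p_X)$, and $\nu(X)$ for the largest dimension of a compact analytic subset of $X$.

\section{Kohn--Rossi cohomology}\label{sec:KR}

\subsection{The tangential complex}
Let $M$ be a CR manifold of dimension $2n+1$. Let $F^p\Omega^k$ be the space of complex $k$-forms that vanish whenever $k+1-p$ of their arguments lie in $T^{0,1}M$. The exterior derivative induces an operator $\db_b$ on $C^{p,q}=F^p\Omega^{p+q}/F^{p+1}\Omega^{p+q}$, and $H^{p,q}_{\KR}(M)$ is the $q$-th cohomology of $C^{p,\bullet}$ \cite{Tan}.

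Suppose that $M$ bounds a complex manifold $\overline X$ with defining function $r$. Then $C^{p,q}$ is the space of smooth $(p,q)$-forms on $\overline X$ modulo those $\phi$ with $\db r\wedge\phi=0$ along $M$. This is the definition of Kohn and Rossi \cite{KR}.

\subsection{Strictly pseudoconvex fillings}
We use the following known results.

\begin{proposition}\label{prop:scv}
Let $\overline X$ be a compact complex manifold of dimension $n+1$ with interior $X$ and strictly pseudoconvex boundary $M$.
\begin{enumerate}
\item $H^q(X,\mathcal F)=0$ for every coherent sheaf $\mathcal F$ and every $q>\nu(X)$.
\item For $q\ge1$, the complex of forms smooth on $\overline X$ computes $H^{p,q}(X)$.
\item For $1\le q\le n-1$, there is an exact sequence
\[
H^{n+1-p,n+1-q}(X)^*\to H^{p,q}(X)\to H^{p,q}_{\KR}(M)\to H^{n+1-p,n-q}(X)^*.
\]
\item If $X$ is K\"ahler and $p+q\ge n+2$, then $H^{p,q}(X)\cong\overline{H^{q,p}(X)}$. In particular, this group vanishes if moreover $p>\nu(X)$.
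\end{enumerate}
\end{proposition}

Part (1) follows from the Remmert reduction \cite{Gr}, which is a proper map onto a Stein space with fibres of dimension at most $\nu(X)$. Parts (2) and (3) are in \cite[Chapters IV and V]{FK}; see also \cite{KR,Yau}. Part (4) is Ohsawa's theorem \cite{Oh}.

\section{Complex hyperbolic geometry}\label{sec:hyp}

\subsection{Discrete subgroups}
We refer to \cite{Kap} for background. The unit ball $B=B^{n+1}$ parametrizes the negative lines for the Hermitian form $\operatorname{diag}(-1,I_{n+1})$. The tautological line bundle has curvature $\omega_B=-i\partial\db\log(1-|z|^2)$, and the distance is normalized by $\cosh^2d(0,z)=(1-|z|^2)^{-1}$. In this metric,
\begin{equation}\label{eq:dz}
|dz^j|\le(1-|z|^2)^{1/2}\le2e^{-d(0,z)}.
\end{equation}

The critical exponent $\delta_\Gamma$ is the abscissa of convergence of $\sum_{\gamma\in\Gamma}e^{-s\,d(0,\gamma0)}$. It is at most $2k$ if $\Gamma$ preserves a totally geodesic complex ball of dimension $k$, with equality if $\Gamma$ acts cocompactly on that ball. Let $\Lambda_\Gamma$ be the limit set. Put $X_\Gamma=B/\Gamma$ and $\overline X_\Gamma=(\overline B\setminus\Lambda_\Gamma)/\Gamma$. The group is convex cocompact exactly when $\overline X_\Gamma$ is compact, and Proposition~\ref{prop:scv} then applies to $\overline X_\Gamma$.

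A lattice in the Heisenberg group has critical exponent $n+1$. Indeed, the number of its elements with Kor\'anyi norm $\|\gamma\|\le r$ is comparable to $r^{2n+2}$, and $d(0,\gamma0)=2\log\|\gamma\|+O(1)$.

\begin{lemma}\label{lem:cusp}
If $M_\Gamma$ is compact and $\delta_\Gamma<n+1$, then $\Gamma$ is convex cocompact.
\end{lemma}

\begin{proof}
Since $n+1\ge3$ and $M_\Gamma$ is non-empty and compact, Burns' theorem \cite[Theorem 4.2]{NR} applies. It says that $\overline X_\Gamma$ is the union of a compact set and finitely many cusps of finite volume. The fundamental group of such a cusp contains a Heisenberg lattice, which would force $\delta_\Gamma\ge n+1$.
\end{proof}

\subsection{Compact subvarieties}
The inequality below is proved in \cite{CMW}, and the equality case for $k=1$ in \cite{Sa}. We use their potential function.

\begin{lemma}\label{lem:subvariety}
Let $\Gamma$ be convex cocompact, and let $Y\subset X_\Gamma$ be an irreducible compact subvariety of dimension $k\ge1$. Then $\delta_\Gamma\ge2k$. If equality holds, then $Y$ is the quotient of a $\Gamma$-invariant totally geodesic complex ball.
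\end{lemma}

\begin{proof}
Since $X_\Gamma$ is K\"ahler, $H_{2k}(X_\Gamma)\ne0$. So $\Gamma$ is not cyclic, hence non-elementary, and $s=\delta_\Gamma/2>0$. The Busemann functions
\[
b_\xi(z)=\log\frac{|1-z\cdot\bar\xi|^2}{1-|z|^2}\qquad(\xi\in S^{2n+1})
\]
satisfy $i\partial\db b_\xi=\omega_B$ and $|\partial b_\xi|=1$. The Patterson--Sullivan measure $\mu$ has support $\Lambda_\Gamma$, and $f=-s^{-1}\log\int e^{-sb_\xi}\,d\mu(\xi)$ is $\Gamma$-invariant \cite{Co}. Let $\mu_z$ be the probability measure proportional to $e^{-sb_\xi(z)}\mu$. The trace of $i\partial\db f$ on a complex $k$-plane $\Pi\subset T_zB$ is
\[
k-s\int\bigl|\partial b_\xi|_\Pi\bigr|^2d\mu_z(\xi)+s\bigl|\partial f|_\Pi\bigr|^2\ \ge\ k-s.
\]
As $\int_Yi\partial\db f\wedge\omega_B^{k-1}=0$, we get $s\ge k$.

Suppose that $s=k$. Let $y\in B$ lie over a smooth point of $Y$, and let $\Pi$ be the tangent space of the preimage of $Y$ at $y$. Then $|\partial b_\xi|_\Pi|=1$ for all $\xi\in\Lambda_\Gamma$. Hence $\Lambda_\Gamma$ lies in the boundary of the totally geodesic ball $B_y$ tangent to $\Pi$. Let $B'\subset B_y$ be the smallest totally geodesic complex ball whose boundary contains $\Lambda_\Gamma$. It is $\Gamma$-invariant, so $2k=\delta_\Gamma\le2\dim B'$. Thus $B'=B_y$ for every such $y$, and $Y=B'/\Gamma$.
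\end{proof}

\section{Poincar\'e series of differential forms}\label{sec:series}

\begin{proposition}\label{prop:series}
If $\Gamma$ is convex cocompact, $q\ge1$, and $\delta_\Gamma<p+q-1$, then $H^{p,q}(X_\Gamma)=0$.
\end{proposition}

\begin{proof}
Let $\mathcal A^k$ be the space of smooth $(p,k)$-forms on $\overline B$, and let $\mathcal C^k\subset\mathcal A^k$ consist of those with compact support in $\overline B\setminus\Lambda_\Gamma$. Both are $\C\Gamma$-modules via $\gamma\phi=(\gamma^{-1})^*\phi$. By \eqref{eq:dz}, every $\phi\in\mathcal A^k$ satisfies $|\phi|(z)=O(e^{-(p+k)d(0,z)})$. Hence for $k\ge q-1$ the series
\[
\Theta\phi=\sum_{\gamma\in\Gamma}\gamma\phi
\]
converges locally uniformly in $B$ to a continuous invariant form. Moreover $\db\Theta\phi=\Theta\db\phi$ as currents.

Let $(F_\bullet,b)$ be a free resolution of the trivial right $\C\Gamma$-module with $F_0=\C\Gamma$. We work in the double complexes $F_j\otimes_\Gamma\mathcal C^k\to F_j\otimes_\Gamma\mathcal A^k$, where $b$ and $\db$ commute. They have two exactness properties.

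First, choose a smooth function $\psi$ with compact support in $\overline B\setminus\Lambda_\Gamma$ and $\sum_\gamma\gamma\psi=1$ there. The map $\phi\mapsto\sum_\gamma\gamma\otimes\psi\,\gamma^{-1}\phi$ makes $\mathcal C^k$ a direct summand of the free module $\C\Gamma\otimes_\C\mathcal C^k$. So $F_\bullet\otimes_\Gamma\mathcal C^k$ is $b$-exact in positive degrees. In degree zero, if $\phi\in\mathcal C^k$ and $\Theta\phi=0$, then $\phi=\sum_\gamma(\gamma-1)(\psi\,\gamma^{-1}\phi)$ is a finite sum and lies in the image of $b$.

Second, $F_j\otimes_\Gamma\mathcal A^\bullet$ is $\db$-exact in positive degrees. This holds because $F_j$ is free and Proposition~\ref{prop:scv}(1),(2) apply to $\overline B$.

By Proposition~\ref{prop:scv}(2), a class in $H^{p,q}(X_\Gamma)$ is represented by a $\db$-closed form $\phi$ that is smooth on $\overline X_\Gamma$. Put $c_0=\psi\phi\in\mathcal C^q$. Then $\Theta c_0=\phi$ and $\Theta\db c_0=0$. The first property gives successively
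\[
c_j\in F_j\otimes_\Gamma\mathcal C^{q+j}\quad\text{with}\quad\db c_j=bc_{j+1}\qquad(j\ge0),
\]
and $c_j=0$ for $q+j>n+1$.

We now find $v_j\in F_j\otimes_\Gamma\mathcal A^{q+j-1}$ with $c_j=\db v_j+bv_{j+1}$ by descending induction, starting from $v_j=0$ for large $j$. Given $v_{j+1}$ and $v_{j+2}$, we have
\[
\db(c_j-bv_{j+1})=b(c_{j+1}-\db v_{j+1})=b^2v_{j+2}=0,
\]
so the second property provides $v_j$.

Finally, $bv_1$ is a finite sum of terms $\gamma w-w$ with $w\in\mathcal A^q$, and $\Theta$ annihilates each of them. Hence $\phi=\Theta c_0=\db\Theta v_0$. Since currents compute Dolbeault cohomology, the class of $\phi$ is zero.
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma~\ref{lem:cusp}, $\Gamma$ is convex cocompact. Put $X=X_\Gamma$ and $(p',q')=(n+1-p,n-q)$. Proposition~\ref{prop:scv}(3), applied to $(p,q)$ and to $(p',q')$, reduces the theorem to
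\[
H^{p,q}(X)=H^{p',q'}(X)=0.
\]
If $\delta_\Gamma<2q$, then $\nu(X)<q$ by Lemma~\ref{lem:subvariety}, and so $H^{p,q}(X)=0$. Otherwise $\delta_\Gamma<p+q-1$, and Proposition~\ref{prop:series} gives the same conclusion.

Next, $p'+q'-1=2n-p-q\ge n$. So Proposition~\ref{prop:series} gives $H^{p',q'}(X)=0$ whenever $\delta_\Gamma<n$. In the only remaining case, $p+q\le n-1$ and $\delta_\Gamma<2q$. Then $p'+q'\ge n+2$ and $p'>q>\nu(X)$, and Proposition~\ref{prop:scv}(4) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(1) We use the groups considered in \cite{Tak}. Let $\Gamma_0\subset SU(q,1)$ be a torsion-free cocompact lattice, and let $\Gamma$ be the image of $\Gamma_0\oplus I_{n+1-q}$. It is convex cocompact with $\delta_\Gamma=2q$. Let $L$ be the tautological bundle on $Y=B^q/\Gamma_0$, so that $K_Y=L^{q+1}$. Then $X=X_\Gamma$ is a ball bundle $\pi\colon X\to Y$ inside $\mathcal N=(L^{-1})^{\oplus(n+1-q)}$, and $\nu(X)=q$.

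As $p\le n+1-q$, restriction to the fibres gives surjections $\Omega^p_X\to\pi^*\Lambda^p\mathcal N^*\to\pi^*L^p$. Put $m=q+1-p\ge0$, and let $\mathcal I$ be the ideal of the zero section. By Proposition~\ref{prop:scv}(1), the functor $H^q(X,\cdot)$ is right exact on coherent sheaves. Hence $H^{p,q}(X)$ surjects onto
\[
H^q(X,\pi^*L^p\otimes\mathcal O_X/\mathcal I^{m+1})=\bigoplus_{j=0}^mH^q(Y,L^p\otimes S^j\mathcal N^*).
\]
The term $j=m$ contains $H^q(Y,K_Y)\ne0$. Also $H^{n+1-p,n+1-q}(X)=0$ by Proposition~\ref{prop:scv}(4), since $n+1-p>q$. So $H^{p,q}(X)$ injects into $H^{p,q}_{\KR}(M_\Gamma)$.

(2) If $\nu(X_\Gamma)<q$, then Proposition~\ref{prop:scv}(1),(3),(4) give $H^{p,q}_{\KR}(M_\Gamma)=0$ as in the preceding proof. So $X_\Gamma$ contains a compact subvariety of dimension at least $q$, and Lemma~\ref{lem:subvariety} applies with equality.

(3) Let $\Gamma$ be a lattice in the Heisenberg group. Then $\delta_\Gamma=n+1$ and $M_\Gamma$ is a compact nilmanifold. It has a global coframe $\theta,dz^j,d\bar z^j$ with $d\theta=i\sum_j dz^j\wedge d\bar z^j$. The forms
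\begin{align*}
\phi&=dz^1\wedge\dots\wedge dz^p\wedge d\bar z^{p+1}\wedge\dots\wedge d\bar z^{p+q},\\
\phi'&=\theta\wedge dz^{p+1}\wedge\dots\wedge dz^n\wedge d\bar z^1\wedge\dots\wedge d\bar z^p\wedge d\bar z^{p+q+1}\wedge\dots\wedge d\bar z^n
\end{align*}
are closed, lie in $F^p$ and $F^{n+1-p}$ respectively, and satisfy $\int\phi\wedge\phi'\ne0$. If $\phi-d\eta\in F^{p+1}$ for some $\eta$, this integral would vanish by Stokes' theorem, because $F^{n+2}\Omega^{2n+1}=0$. So $\phi$ defines a non-zero class.
\end{proof}

\section{Holomorphic curves of almost constant curvature}\label{sec:curves}

Let $\D=B^1$ and $\omega_0=i(1-|z|^2)^{-2}dz\wedge d\bar z$. We solve Hitchin's equation \cite{Hi,Si} on bundles of large rank $N$ by perturbing a homogeneous solution of infinite rank. Matrices carry the Hilbert--Schmidt norm unless we say otherwise, and constants are independent of $N$.

\subsection{Flat bundles and their sections}
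Let $\Gamma_0$ be a torsion-free principal congruence subgroup of the norm-one units of an indefinite quaternion division algebra over $\mathbb Q$. Then $\Sigma=\D/\Gamma_0$ is compact. Taking the level large, we make its genus $g$ so large that there is a number $\alpha$ with
\begin{equation}\label{eq:alpha}
\alpha(g-1)\in\mathbb Z,\qquad p\le2/\alpha<p+\varepsilon.
\end{equation}
Note that $0<\alpha<1$, and put $\beta=2-\alpha$. Since $\int_\Sigma\omega_0=2\pi(g-1)$, there is a Hermitian holomorphic line bundle $L$ on $\Sigma$ with curvature $\alpha\omega_0$.

For every large prime $N$, reduction maps $\Gamma_0$ onto $SL_2(\mathbb F_N)$. Let $U_N$ be the pull-back of the Steinberg representation. It is unitary and irreducible of dimension $N$, and we use the same letter for the associated flat bundle. The Steinberg character has modulus at most one off the centre, so
\begin{equation}\label{eq:char}
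N^{-1}\tr U_N(\gamma)\to0\qquad(\gamma\ne1).
\end{equation}
By Selberg's theorem and the Jacquet--Langlands correspondence, the congruence covers of $\Sigma$ have a uniform spectral gap \cite{Vi}. Together with Schur's lemma, this gives
\begin{equation}\label{eq:gap}
\min_{a\in\C}\|\phi-aI\|_{W^{1,2}}\le C\|\db\phi\|_{L^2}
\end{equation}
for all sections $\phi$ of $\operatorname{End}U_N$.

On $\D$, choose a holomorphic frame of $L$ with squared norm $(1-|z|^2)^\alpha$. A holomorphic section of $U_N\otimes K_\Sigma\otimes L^{-1}$ is then a holomorphic map $\sigma\colon\D\to\C^N$ with
\begin{equation}\label{eq:aut}
\sigma(\gamma z)=J(\gamma,z)U_N(\gamma)\sigma(z),\qquad|J(\gamma,z)|=|\gamma'(z)|^{-\beta/2}.
\end{equation}
The factor $J$ does not depend on $N$. The squared norm of $\sigma$ is $\int_\Sigma|\sigma|^2dv$, where $dv=(1-|z|^2)^\beta\omega_0/2\pi$.

\begin{lemma}\label{lem:section}
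There are such sections $\sigma_N$ for which
\[
\sigma_N(w)^*\sigma_N(z)\to\frac\alpha{1-\alpha}(1-z\bar w)^{-\beta}
\]
locally uniformly on $\D\times\D$.
\end{lemma}

\begin{proof}
We begin with a version of Kazhdan's argument for Bergman kernels \cite{Kaz}. Let $(\sigma_i)$ be an orthonormal basis of holomorphic sections, and put
\[
k_N(z,w)=N^{-1}\sum_i\sigma_i(w)^*\sigma_i(z),\qquad k(z,w)=(1-\alpha)(1-z\bar w)^{-\beta}.
\]
By the mean value inequality, $A_N(z)=\sum_i\sigma_i(z)\sigma_i(z)^*$ is locally bounded in operator norm, uniformly in $N$. In particular $(k_N)$ is a normal family.

Let $D_R(z)$ be the hyperbolic disc of radius $R$ about $z$. We have
\[
\sigma(z)=\frac1{m_R}\int_{D_R(z)}k(z,w)\sigma(w)\,dv(w),\qquad
\int_{D_R(z)}|k(z,w)|^2dv(w)=m_Rk(z,z),
\]
where $m_R=\int_{D_R(0)}(1-\alpha)\,dv\to1$ as $R\to\infty$. Use \eqref{eq:aut} to write the first integral over a fundamental domain. Its kernel becomes a finite combination of the matrices $U_N(\gamma)$, with coefficient functions independent of $N$. By Bessel's inequality, $Nk_N(z,z)$ is at most the squared $L^2$ norm of this kernel. The cross terms are $o(N)$ by \eqref{eq:char}, and the diagonal terms add up to $Nk(z,z)/m_R$. Letting $R\to\infty$ gives $\limsup_Nk_N(z,z)\le k(z,z)$.

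On the other hand, the Riemann--Roch theorem gives
\[
\int_\Sigma k_N(z,z)\,dv\ge(1-\alpha)(g-1)=\int_\Sigma k(z,z)\,dv.
\]
So every limit of $(k_N)$ agrees with $k$ on the diagonal, hence everywhere.

Now let $\sigma=N^{-1/2}\sum_ig_i\sigma_i$ with independent standard complex Gaussians $g_i$. The variable $\sigma(w)^*\sigma(z)$ has mean $k_N(z,w)$ and variance $N^{-2}\tr(A_N(z)A_N(w))$, which is locally uniformly $O(N^{-1})$. A diagonal argument gives realizations that converge to $k$ in $L^2_{\mathrm{loc}}(\D\times\D)$. By holomorphy in $(z,\bar w)$ they converge locally uniformly. It remains to multiply by a constant.
\end{proof}

Let $(e_j)_{j\ge0}$ be the standard basis of $\ell^2$. Define
\[
Se_j=s_je_{j+1},\qquad s_j^2=(j+1)(j+\beta),\qquad
\sigma_\infty(z)=\Bigl(\frac\alpha{1-\alpha}\Bigr)^{1/2}\sum_{j\ge0}\frac{z^j}{j!}S^je_0.
\]
Then $\sigma_\infty(w)^*\sigma_\infty(z)$ is the limit in Lemma~\ref{lem:section}. The formula $\sigma_\infty(\gamma z)=\gamma'(z)^{-\beta/2}\pi(\gamma)\sigma_\infty(z)$ defines a projective unitary representation $\pi$ of $PU(1,1)$ on $\ell^2$. Rotations act diagonally, and the transvections through $0$ have generators $\zeta S-\bar\zeta S^*$ with $\zeta\in\C$.

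Identify $\C^N$ with the span of $e_0,\dots,e_{N-1}$, and let $\Pi_N$ be the orthogonal projection onto it. Apply the Gram--Schmidt process to the Taylor coefficients of $\sigma_N$. After the resulting unitary change of basis in $\C^N$, Lemma~\ref{lem:section} and Cauchy's estimates give $\sigma_N\to\sigma_\infty$ in $\ell^2$, locally uniformly. The values of $\sigma_\infty$ span a dense subspace. So \eqref{eq:aut} implies that, for a suitable choice of phases,
\begin{equation}\label{eq:strong}
U_N(\gamma)\Pi_N\to\pi(\gamma)\quad\text{strongly}\qquad(\gamma\in\Gamma_0).
\end{equation}

\subsection{Hitchin's equation}
Put $V_N=L\oplus U_N$ and view $\sigma=\sigma_N$ as an $\operatorname{End}V_N$-valued $(1,0)$-form. Consider metrics $H=(e^u,h)$ on $V_N$, where $e^u$ multiplies the metric of $L$ and $h$ is a positive endomorphism of $U_N$. Let $\nabla_H$ be the Chern connection. The connection
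\[
D_H=\nabla_H+\sigma+\sigma^{*_H}
\]
preserves the Hermitian form obtained from $H$ by changing the sign on $L$. Its curvature is $iF=\Phi(H)\omega_0$, where $\Phi(H)=\Phi_L\oplus\Phi_U$ and
\begin{align*}
\Phi_L&=\alpha-(1-|z|^2)^2\partial_z\partial_{\bar z}u-\tau,\qquad\tau=e^{-u}(1-|z|^2)^\beta\sigma^*h\sigma,\\
\Phi_U&=-(1-|z|^2)^2\partial_{\bar z}(h^{-1}\partial_zh)+e^{-u}(1-|z|^2)^\beta\sigma\sigma^*h.
\end{align*}
We always have $\int_\Sigma\tr\Phi(H)\,\omega_0=\alpha\int_\Sigma\omega_0$. Put $c_N=\alpha/(N+1)$.

\begin{lemma}\label{lem:hitchin}
For large $N$ there are solutions of $\Phi(H)=c_NI$ whose functions $\tau=\tau_N$ converge uniformly to $\alpha$.
\end{lemma}

\begin{proof}
\emph{Step 1: a solution of infinite rank.} Let $h_0$ be the diagonal operator
\[
h_0e_j=\Bigl(1-\frac\alpha{j+1}\Bigr)e_j,
\]
and put $h_\infty(\gamma0)=\pi(\gamma)h_0\pi(\gamma)^{-1}$ for $\gamma\in PU(1,1)$. The operator $h_0-I$ and all its iterated commutators with $S$ and $S^*$ are weighted shifts. By induction, their weights have asymptotic expansions in $j^{-1},j^{-2},\dots$, so they are Hilbert--Schmidt. Thus $h_0-I$ is a smooth vector for the conjugation action, and $h_\infty-I$ is a smooth map from $\D$ to the Hilbert--Schmidt class.

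We claim that $u=0$, $h=h_\infty$, $\sigma=\sigma_\infty$ satisfy $\Phi=0$. By homogeneity it suffices to check this at $z=0$. There $\sigma\sigma^*h=\alpha e_0e_0^*$ and $\tau=\alpha$, so $\Phi_L=0$. Conjugating $h_0$ by $\exp(zS-\bar zS^*)$ and expanding to second order, we find at $z=0$ that
\[
-\partial_{\bar z}(h^{-1}\partial_zh)=[S^*,h_0^{-1}Sh_0-S].
\]
Since $(j+2)(j+1-\alpha)=s_j^2-\alpha$, we have $(h_0^{-1}Sh_0-S)e_j=-\alpha s_j^{-1}e_{j+1}$. So the commutator is $-\alpha e_0e_0^*$, and $\Phi_U=0$.

\emph{Step 2: approximate solutions.} Take $\psi\in C_c^\infty(\D)$ with $\psi\ge0$ and $\sum_{\gamma\in\Gamma_0}\psi\circ\gamma=1$. Define a metric on $U_N$ by
\[
h_N(z)=\sum_{\gamma\in\Gamma_0}\psi(\gamma^{-1}z)\,U_N(\gamma)\Pi_Nh_\infty(\gamma^{-1}z)\Pi_NU_N(\gamma)^{-1}.
\]
Then $1-\alpha\le h_N\le1$ on $\C^N$. By \eqref{eq:strong}, $h_N-\Pi_N\to h_\infty-I$ in $C^2_{\mathrm{loc}}$ for the Hilbert--Schmidt norm. Also $\|c_NI\|=\alpha(N+1)^{-1/2}$. Hence $H_N=(1,h_N)$ satisfies
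\begin{equation}\label{eq:error}
\sup_\Sigma\|\Phi(H_N)-c_NI\|\to0,
\end{equation}
and its function $\tau$ tends uniformly to $\alpha$.

\emph{Step 3: correction.} Let $\mathcal W^k$ be the space of $H_N$-self-adjoint endomorphisms $\xi=u\oplus\phi$ of class $W^{k,2}$ with $\int_\Sigma\tr\xi\,\omega_0=0$. Define
\[
\Psi\colon\mathcal W^2\to\mathcal W^0,\qquad\Psi(\xi)=e^{\xi/2}\Phi(H_Ne^\xi)e^{-\xi/2}-c_NI.
\]
The embeddings of $W^{2,2}$ into $C^0$ and $W^{1,4}$ hold for Hilbert-valued functions with constants independent of the dimension. The Hilbert--Schmidt norm is submultiplicative, and $\Psi$ is a power series in $\xi$ whose terms are at most linear in $\nabla^2\xi$ or quadratic in $\nabla\xi$. So $\Psi'$ is Lipschitz on the unit ball, uniformly in $N$.

Integration by parts gives
\[
Q(\xi):=\int_\Sigma\tr\bigl(\xi\,\Psi'(0)\xi\bigr)\omega_0=\|\db u\|^2+\|\db\phi\|^2+\|(\phi-u)\sigma_N\|^2.
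\]
The $L^2$ norms here are taken for $H_N$, and are uniformly equivalent to those for the flat metric on $U_N$. By \eqref{eq:gap} and the Poincar\'e inequality, there are constants $a,a'$ with
\[
\|\phi-aI\|_{W^{1,2}}+\|u-a'\|_{W^{1,2}}\le CQ(\xi)^{1/2}.
\]
The pointwise norm of $\sigma_N$ is bounded above and away from zero, so the last term of $Q$ gives $|a-a'|\le CQ(\xi)^{1/2}$. Hence $\|\xi-aI\|_{W^{1,2}}\le CQ(\xi)^{1/2}$. As $\xi$ is orthogonal to $I$, we conclude that $\|\xi\|_{W^{1,2}}\le CQ(\xi)^{1/2}$.

The operator $\Psi'(0)$ is the Laplacian of a flat unitary bundle plus lower-order terms with uniformly bounded coefficients. The Lax--Milgram theorem and the elliptic estimate therefore show that $\Psi'(0)\colon\mathcal W^2\to\mathcal W^0$ has a uniformly bounded inverse. By \eqref{eq:error} and the inverse function theorem, there are zeros $\xi_N$ of $\Psi$ with $\|\xi_N\|_{W^{2,2}}\to0$. They are smooth by elliptic regularity and tend to zero uniformly. The metrics $H_Ne^{\xi_N}$ are the required solutions.
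\end{proof}

Let $\Sigma_N=\D/\Gamma_N$ be an unramified cover of $\Sigma$ of degree $N+1$. It carries a Hermitian line bundle $T$ with curvature $-c_N\omega_0$, and $D_H$ induces a flat connection on $V_N\otimes T$. Let $\rho_N\colon\Gamma_N\to U(N,1)$ be its holonomy. The subbundle $L_N=L\otimes T$ is holomorphic for the flat structure, and the indefinite form is negative on it. So $L_N$ is the pull-back of the tautological bundle by a $\rho_N$-equivariant holomorphic map $f_N\colon\D\to B^N$. From $\Phi_L=c_N$ and \eqref{eq:alpha} we obtain
\begin{equation}\label{eq:pullback}
f_N^*\omega_B=\tau_N\omega_0,\qquad p\deg L_N\le\deg K_{\Sigma_N}.
\end{equation}

\subsection{The critical exponent}

\begin{lemma}\label{lem:exponent}
For large $N$, the action of $\Gamma_N$ on $B^N$ is faithful and convex cocompact, with critical exponent less than $p+\varepsilon$.
\end{lemma}

\begin{proof}
Fix $R>0$. We first show that, for large $N$,
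\begin{equation}\label{eq:local}
|d(f_N(z),f_N(w))-\alpha\,d(z,w)|\le1\quad\text{whenever }d(z,w)\le2R.
\end{equation}
We use Calabi's diastasis argument \cite{Ca}. Suppose that \eqref{eq:local} fails along a sequence. Composing with isometries, we may assume that $z=0$ and $f_N(0)=0$, and we still have $\tau_N\to\alpha$ uniformly. By the Schwarz lemma, the functions $f_N(z)\cdot\overline{f_N(w)}$ are bounded by $|z||w|$. So a subsequence converges to a function $G(z,w)$, holomorphic in $(z,\bar w)$, that vanishes when $z=0$ or $w=0$. By \eqref{eq:pullback}, $-i\partial\db\log(1-G(z,z))=\alpha\omega_0$. These conditions force $1-G(z,w)=(1-z\bar w)^\alpha$. Hence
\[
\cosh d(0,f_N(w))\to\cosh^\alpha d(0,w)
\]
locally uniformly. Since $t-\log2\le\log\cosh t\le t$ and $\log2<1$, this is a contradiction.

Let $x_0,\dots,x_k$ be the images of points spaced $R$ apart along a geodesic of $\D$. By \eqref{eq:local}, $d(x_j,x_{j+1})\ge\alpha R-1$, and the Gromov products satisfy $(x_{j-1}|x_{j+1})_{x_j}\le3/2$. The balls $B^N$ are $\mathrm{CAT}(-1)$, so they satisfy Gromov's four-point inequality with a common constant $\eta$. Put $a=3/2+\eta$, and take $R$ with $\alpha R-1>2a$.

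We have $(x_0|x_{j+1})_{x_j}\le a$ by induction on $j$. Indeed, the previous case gives $(x_0|x_{j-1})_{x_j}>a$, and the four-point inequality then gives the claim. It follows that $d(x_0,x_k)\ge k(\alpha R-1-2a)$. Therefore
\[
d(f_N(z),f_N(w))\ge\Bigl(\alpha-\frac{1+2a}R\Bigr)d(z,w)-C_R\qquad(z,w\in\D).
\]
So the orbit map of the torsion-free group $\Gamma_N$ is a quasi-isometric embedding, and the action is faithful and convex cocompact. Since $\Gamma_N$ has critical exponent $2$ on $\D$, its exponent on $B^N$ is at most $2/(\alpha-(1+2a)/R)$. By \eqref{eq:alpha}, this is less than $p+\varepsilon$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Fix $N$ as in Lemma~\ref{lem:exponent}. By \eqref{eq:pullback}, $K_{\Sigma_N}\otimes L_N^{-p}$ has non-negative degree. Every line bundle of degree zero is unitary flat. So there is a unitary character $\chi$ of $\Gamma_N$ for which $K_{\Sigma_N}\otimes L_N^{-p}\otimes\chi$ has a non-zero section. By Serre duality, $E=L_N^p\otimes\chi^{-1}$ satisfies $H^1(\Sigma_N,E)\ne0$.

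Let $n\ge N+p$, and let $\Gamma$ be the image of $\rho_N\oplus\chi\oplus I_{n-N}$ in $PU(n+1,1)$. It is convex cocompact with $\delta_\Gamma<p+\varepsilon$. The map $f_N$ descends to a holomorphic homotopy equivalence $f\colon\Sigma_N\to X=X_\Gamma$. Hence $\nu(X)=1$, and $f$ has degree one onto its image.

The conormal bundle of $B^N/\Gamma$ in $X$ pulls back to $L_N\otimes(\chi^{-1}\oplus\C^{n-N})$. It is a direct summand of $f^*\Omega_X^1$, because $B^{n+1}$ projects equivariantly onto $B^N$. So $E$ is a direct summand of $f^*\Omega^p_X$, and we get a map $\Omega^p_X\to f_*E$ whose cokernel has finite support. Since $H^1(X,\cdot)$ is right exact, $H^{p,1}(X)$ surjects onto $H^1(\Sigma_N,E)\neq0$. Finally, $H^{n+1-p,n}(X)=0$ because $n>\nu(X)$. By Proposition~\ref{prop:scv}(3), $H^{p,1}(X)$ injects into $H^{p,1}_{\KR}(M_\Gamma)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

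We first check that Theorem~\ref{thm:1} improves \eqref{eq:old} in every bidegree with $p+q\le n-1$. The right-hand side of \eqref{eq:old} is the mean of $2q$ and
\[
m(p)=\frac{2(q-1)p+2q(q+2)}{2q+3},
\]
with weights $n-p-q-1$ and $2q+3$ respectively. The slope of $m$ lies in $[0,1)$, and $m(q+1)<2q$. Hence $m(p)<\max\{2q,p+q-1\}$, and the same strict inequality holds for the mean.

Three cases are not settled here. The first is the exact threshold for $q=1$ and $p\ge3$ in a fixed dimension, since Theorem~\ref{thm:3} only determines its infimum over $n$.

The second is the middle degree $p+q=n$. There $\kappa_{p,q}$ is optimal for $p=q$ and $p=q+1$ by Theorem~\ref{thm:2}(1). For the other values of $p$, the threshold among groups with compact $M_\Gamma$ lies between $\kappa_{p,q}\ge n-1$ and $n+1$ by Theorem~\ref{thm:2}(3).

The third is the optimality of $p+q-1$ for $q\ge2$ and $p\ge q+2$. For $p+q\le n-1$, the proof of Theorem~\ref{thm:1} shows that a convex cocompact example must contain a compact subvariety of dimension at least $q$. The method of Section~\ref{sec:curves} produces only curves.

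\begin{thebibliography}{CMW}

\bibitem[Br]{Br} S. Bronstein, \emph{Almost-Fuchsian representations in $PU(2,1)$}, arXiv:2411.16261.

\bibitem[Ca]{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.

\bibitem[CMW]{CMW} C. Connell, D. B. McReynolds, and S. Wang, \emph{The natural flow and the critical exponent}, arXiv:2302.12665.

\bibitem[Co]{Co} K. Corlette, \emph{Hausdorff dimensions of limit sets. I}, Invent. Math. 102 (1990), 521--541.

\bibitem[DK]{DK} S. Dey and M. Kapovich, \emph{A note on complex-hyperbolic Kleinian groups}, Arnold Math. J. 6 (2020), 397--406.

\bibitem[FK]{FK} G. B. Folland and J. J. Kohn, \emph{The Neumann problem for the Cauchy--Riemann complex}, Ann. of Math. Studies 75, Princeton, 1972.

\bibitem[Gr]{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

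\bibitem[Hi]{Hi} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem[Kap]{Kap} M. Kapovich, \emph{A survey of complex hyperbolic Kleinian groups}, In the tradition of Thurston II, Springer, 2022, 7--51.

\bibitem[Kaz]{Kaz} D. Kazhdan, \emph{On arithmetic varieties}, Lie groups and their representations (Budapest, 1971), Halsted, 1975, 151--217.

\bibitem[KR]{KR} J. J. Kohn and H. Rossi, \emph{On the extension of holomorphic functions from the boundary of a complex manifold}, Ann. of Math. 81 (1965), 451--472.

\bibitem[Mo]{Mo} N. Monod, \emph{Notes on functions of hyperbolic type}, Bull. Belg. Math. Soc. Simon Stevin 27 (2020), 167--202.

\bibitem[NR]{NR} T. Napier and M. Ramachandran, \emph{The $L^2$ $\db$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds}, J. Amer. Math. Soc. 11 (1998), 375--396.

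\bibitem[Na97]{Na97} S. Nayatani, \emph{Patterson--Sullivan measure and conformally flat metrics}, Math. Z. 225 (1997), 115--131.

\bibitem[Na99]{Na99} S. Nayatani, \emph{Discrete groups of complex hyperbolic isometries and pseudo-Hermitian structures}, Analysis and geometry in several complex variables, Birkh\"auser, 1999, 209--237.

\bibitem[Oh]{Oh} T. Ohsawa, \emph{A reduction theorem for cohomology groups of very strongly $q$-convex K\"ahler manifolds}, Invent. Math. 63 (1981), 335--354; addendum, 66 (1982), 391--393.

\bibitem[Ol]{Ol} M. Olbrich, \emph{Cohomology of convex cocompact groups and invariant distributions on limit sets}, arXiv:math/0207301.

\bibitem[Sa]{Sa} W. Sarem, \emph{Holomorphic functions on geometrically finite quotients of the ball}, J. \'Ec. polytech. Math. 13 (2026), 321--348.

\bibitem[Si]{Si} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

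\bibitem[So]{So} A. Song, \emph{Random harmonic maps into spheres}, arXiv:2402.10287.

\bibitem[Tak]{Tak} Y. Takeuchi, \emph{Kohn-Rossi cohomology of spherical CR manifolds}, arXiv preprint, 2023.

\bibitem[Tan]{Tan} N. Tanaka, \emph{A differential geometric study on strongly pseudo-convex manifolds}, Kinokuniya, 1975.

\bibitem[Vi]{Vi} M.-F. Vign\'eras, \emph{Quelques remarques sur la conjecture $\lambda_1\ge1/4$}, Seminar on number theory, Paris 1981--82, Progr. Math. 38, Birkh\"auser, 1983, 321--343.

\bibitem[Yau]{Yau} S. S.-T. Yau, \emph{Kohn--Rossi cohomology and its application to the complex Plateau problem. I}, Ann. of Math. 113 (1981), 67--110.

\end{thebibliography}

\end{document}
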